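\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\cech}{\mathcal{C}}
\newcommand{\complex}{\mathcal{X}}
\newcommand{\ent}{\mathbf{H}}
\newcommand{\info}{\mathbf{I}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\newtheorem{lemma}{Lemma}
\numberwithin{lemma}{section}
\newtheorem{theorem}[lemma]{Theorem}

\title{\Large Near-Optimal Topological Approximations by Adaptive Digitization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \v{C}ech filtration of $n$ points in $\R^d$ has $(1+\eps)$-approximations of size linear in $n$, but the known size bounds carry a factor of at least $(1/\eps)^d$. We determine the correct exponent of $1/\eps$ up to an absolute additive constant. For every fixed $d$, the smallest $(1+\eps)$-approximation has worst-case size
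\[
n\,(1/\eps)^{\,d/2-\sqrt d+O(1)},
\]
where the $O(1)$ term is bounded independently of $d$. The upper bound is attained by a simplicial filtration that is computable in $O(n\log n)$ time for fixed $d$ and $\eps$, whatever the spread of the input. It is the nerve of a cover by convex pixels whose shapes follow the Voronoi diagram. We count these pixels with an entropy argument. The lower bound comes from points on about $\sqrt d$ orthogonal spheres.
\end{abstract}

\section{Introduction}

\paragraph{Context and Motivation.}
Let $P$ be a set of $n$ points in $\R^d$. Persistent homology describes $P$ by recording when holes appear and vanish in the union of the balls of radius $\alpha$ around its points, as $\alpha$ grows. The standard combinatorial model for this process is the \v{C}ech filtration, whose $k$-skeleton has $\Theta(n^{k+1})$ simplices. The equivalent Delaunay filtration can still have $\Theta(n^{\lceil d/2\rceil})$ simplices.

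If scales may be distorted by a factor $1+\eps$, linear size is possible. The cost of the approximation is then governed by the number of simplices per input point, which grows like a power of $1/\eps$.

\paragraph{Problem statement and prior work.}
We ask which power is necessary. Sheehy's sparse filtrations~\cite{sheehy13} and their \v{C}ech versions~\cite{bs,cjs,ks} have $k$-skeleta of size $n(1/\eps)^{O(dk)}$. Mesh refinement gives $n(1/\eps)^{O(d^2)}$~\cite{hmos}. Choudhary, Kerber and Raghvendra~\cite{ckr} cover the balls by cubical pixels and obtain a tower whose $k$-skeleton has size
\[
n\,2^{O(d\log d+dk)}(1/\eps)^{O(d)}.
\]
Their exponent is at least $d$, since one ball already takes $(1/\eps)^d$ pixels. The analysis of the later sparse Delaunay filtration~\cite{sheehy21} allows $O(\eps^{-d})$ neighbors per vertex. We know of no earlier bound with an exponent below $d$ for $d\ge3$.

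Superlinear lower bounds are known when the dimension grows with $n$~\cite{ckr-poly}, and for general metric spaces~\cite{mccabe}. In fixed even dimension, Edelsbrunner and Pach~\cite{ep} construct $m$ points with $\Omega(m^{d/2})$ holes, whose persistence is of order $1/m^2$~\cite{ekk}. Disjoint copies of this example force an exponent of at least $(d-2)/4$. Edelsbrunner, Kahle and Kanazawa~\cite{ekk} ask how the number of persistent holes really depends on $\eps$.

\paragraph{Our contribution.}
We assume $d\ge3$, since the planar Delaunay filtration has linear size. Let $\kappa$ be the largest integer with $\binom\kappa2<d$, and put
\[
\beta_d:=\frac{d+1-\lceil2\sqrt d\,\rceil}{2},\qquad
\gamma_d:=\min\Bigl\{\frac{d(d-1)}{2(d-1+\kappa)},\ \frac d2-\sqrt d+60\Bigr\}.
\]

\begin{theorem}\label{thm:upper}
For $\eps\in(0,1]$, the \v{C}ech filtration of any $n$ points in $\R^d$ is $(1+\eps)$-approximated by a simplicial filtration with the following properties.
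\begin{enumerate}
\item[(a)] Its $k$-skeleton has at most $n\,2^{O(d\log d+dk)}\eps^{-d/2}\log(2/\eps)$ simplices and can be computed in time $n\,(d/\eps)^{O(d)}(\log n+2^{O(dk)})$.
\item[(b)] For fixed $d$, it has $O(n\,\eps^{-\gamma_d}\log^{O(1)}(2/\eps))$ simplices in total.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:lower}
Fix $d$. For all sufficiently small $\eps$ and all $n\ge\eps^{-\sqrt d/2}$, there are $n$ points in $\R^d$ such that every filtration or tower that $(1+\eps)$-approximates their \v{C}ech filtration contains a complex with $\Omega(n\,\eps^{-\beta_d})$ simplices.
\end{theorem}

Since $\beta_d>d/2-\sqrt d$, the optimal exponent is $d/2-\sqrt d+O(1)$. We have not optimized the constant $60$. In low dimensions the first term of $\gamma_d$ is the relevant one:
\[
\begin{array}{l|cccc}
d&3&4&9&16\\\hline
\text{lower bound }\beta_d&0&1/2&2&9/2\\
\text{upper bound }\gamma_d&3/4&1&3&40/7
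\end{array}
\]
The same upper and lower bounds hold for the largest persistent Betti number between the radii $1$ and $1+\eps$, the quantity studied in~\cite{ekk}.

From~\cite{ckr} we take the idea of using the nerve of many pixels that each have few neighbors. Our pixels are a functional version of \emph{Macbeath regions}. Such regions, together with the lifting map, give approximate nearest neighbor structures of size about $n/\eps^{d/2}$; see Arya, da Fonseca and Mount~\cite{afm}, Abdelkader et al.~\cite{aafm}, and Abdelkader and Mount~\cite{am18,am26}. Part~(a) transfers that technique to filtrations. The main new ingredient is the proof of part~(b), which bounds the number of regions in terms of both $\eps$ and the number of input points that shape them.

\paragraph{Outline of the paper.}
Section~\ref{sec:prelim} fixes terminology. Section~\ref{sec:simple} defines the approximation and the pixels at a single scale. Section~\ref{sec:spread} combines all scales and proves Theorem~\ref{thm:upper}(a). Part~(b) is proved in Section~\ref{sec:exponent}, and Theorem~\ref{thm:lower} in Section~\ref{sec:lower}. Section~\ref{sec:conclusion} lists what remains open.

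\section{Preliminaries}\label{sec:prelim}

We write $|\cdot|$ for the Euclidean norm, $B(c,r)$ for a closed ball, and $\ball$ for $B(0,1)$. The distance from $x$ to $P$ is $\dist(x)$, and $t^+:=\max\{t,0\}$. We often use that, in any $d$-dimensional normed space, a ball of radius $R$ contains at most $(1+2R/r)^d$ points at mutual distance at least $r$.

\subparagraph*{Nerves and filtrations}
The \emph{nerve} of a finite indexed family of sets is the simplicial complex of its subfamilies with a common point. The \v{C}ech complex $\cech_\alpha$ is the nerve of $(B(p,\alpha))_{p\in P}$. A \emph{filtration} is an increasing family of spaces or complexes indexed by $\alpha\ge0$. The \emph{size} of a simplicial filtration is its total number of simplices. A \emph{tower} allows simplicial maps in place of inclusions.

\begin{theorem}[functorial nerve theorem~\cite{bkrr}]\label{thm:nerve}
Consider finitely many compact convex subsets of $\R^d$, each increasing with a parameter $\alpha$. Their nerves and their unions are connected by a zigzag of homotopy equivalences that commute with the inclusions.
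\end{theorem}

\subparagraph*{Interleavings}
Homology $H$ over a field turns a filtration or tower into a persistence module. Modules $(V_\alpha)$ and $(W_\alpha)$ are \emph{$c$-interleaved} if there are maps $V_\alpha\to W_{c\alpha}$ and $W_\alpha\to V_{c\alpha}$ that commute with the structure maps and compose to the structure maps from $\alpha$ to $c^2\alpha$. We then speak of a \emph{$c$-approximation}. If $(K_\alpha)$ is a $c$-approximation of the \v{C}ech filtration, then $H_j(\cech_\alpha)\to H_j(\cech_{c^2\alpha})$ factors through $H_j(K_{c\alpha})$. Hence, as noted for example in~\cite{mccabe},
\begin{equation}\label{eq:rank}
\operatorname{rank}\bigl(H_j(\cech_\alpha)\to H_j(\cech_{c^2\alpha})\bigr)\le\#\{j\text{-simplices of }K_{c\alpha}\}.
\end{equation}

\subparagraph*{Entropy}
We use Shannon entropy $\ent$ and mutual information $\info(Y;Z)=\ent(Y)-\ent(Y\mid Z)$ for random variables with finitely many values. We need only the chain rule, the fact that conditioning does not increase entropy, and the bound of entropy by the logarithm of the number of values.

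\section{A simple adaptive scheme}\label{sec:simple}

\subsection{Approximation complex}

Fix an axis-parallel cube $\Omega\supseteq P$. A \emph{labelled cover} is a finite family of compact convex \emph{cells} $C$ with union $\Omega$, each with a label $p_C\in P$, such that
\begin{equation}\label{eq:label}
|x-p_C|\le(1+\eps)\dist(x)\qquad\text{for all }x\in C.
\end{equation}
Let $\complex_\alpha$ be the nerve of the sets $C\cap B(p_C,\alpha)$. For the Voronoi cells, this is the alpha complex~\cite{edelsbrunner}.

\begin{lemma}[Sandwich lemma]\label{lem:sandwich}
For every labelled cover, $(\complex_\alpha)$ is a $(1+\eps)$-approximation of the \v{C}ech filtration.
\end{lemma}

\begin{proof}
Let $Y_\alpha:=\bigcup_C(C\cap B(p_C,\alpha))$ and $Z_\alpha:=\bigcup_p(\Omega\cap B(p,\alpha))$. By~\eqref{eq:label}, we have $Y_\alpha\subseteq Z_\alpha\subseteq Y_{(1+\eps)\alpha}$. Projecting a point onto $\Omega$ does not increase its distance to any $p\in P$, so the sets $\Omega\cap B(p,\alpha)$ have nerve $\cech_\alpha$. Apply Theorem~\ref{thm:nerve} to both families.
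\end{proof}

Thus it suffices to find a labelled cover with a small nerve.

\subsection{Adaptive pixels}\label{sec:pixels}

The function $(|x|^2-\dist(x)^2)/2$ is a maximum of affine functions. We first study such functions in a normalized setting. Let $0<\eps\le1/4$, let $A\subseteq\ball$ have $m$ points, let $h_p\in\R$ for $p\in A$, and put
\[
g(x):=\max_{p\in A}\,(\ip px-h_p),\qquad \psi_p(x):=g(x)-\ip px+h_p\ge0.
\]
Each point $x$ carries a norm
\[
\|v\|_x:=\max\Bigl\{|v|,\ \max_{p,q\in A}\frac{\ip{p-q}{v}}{\eps+\psi_p(x)+\psi_q(x)}\Bigr\}\le\frac{2|v|}{\eps}.
\]
Since $g(x+v)+g(x-v)-2g(x)=\max_{p,q}(\ip{p-q}v-\psi_p(x)-\psi_q(x))$, its unit ball is
\[
M(x):=\{v\in\ball: g(x+v)+g(x-v)-2g(x)\le\eps\}.
\]
The \emph{pixel} at $x$ is $x+\frac14M(x)$. We fix a point $o=o(x)\in A$ with $\psi_o(x)=0$.

\begin{lemma}\label{lem:slow}
If $x'$ lies in the pixel at $x$, then $\psi_o(x')\le\eps/4$ and $\frac12\|\cdot\|_x\le\|\cdot\|_{x'}\le2\|\cdot\|_x$.
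\end{lemma}

\begin{proof}
Let $v=x'-x$. For every $p\in A$ we have $|\ip{p-o}v|\le(\eps+\psi_p(x))/4$, and therefore $\psi_o(x')=\max_p(\ip{p-o}v-\psi_p(x))\le\eps/4$. The identity
\begin{equation}\label{eq:psi}
\psi_p(x')=\psi_o(x')+\psi_p(x)-\ip{p-o}{x'-x}
\end{equation}
then gives $\frac34\psi_p(x)-\frac\eps4\le\psi_p(x')\le\frac54\psi_p(x)+\frac\eps2$. So each denominator in the norm changes by a factor between $1/2$ and $2$.
\end{proof}

Call a set $X\subseteq\frac12\ball$ \emph{separated} if $\|x'-x\|_x>1/16$ for all distinct $x,x'\in X$.

\begin{lemma}\label{lem:net}
Every cube $Q\subseteq\frac12\ball$ is covered by the pixels of a separated set $X\subseteq Q$.
\end{lemma}

\begin{proof}
Take a finite grid in $Q$ that comes within distance $\eps/16$ of every point of $Q$. Scan it, and keep $x'$ if $\|x'-x\|_x>1/8$ for every previously kept $x$. The kept points are separated by Lemma~\ref{lem:slow}. Every $\xi\in Q$ satisfies $\|\xi-x\|_x\le1/8+1/8$ for some kept $x$.
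\end{proof}

\subsection{Size}\label{sec:frames}

We describe the pixel at $x$ by $d+1$ of the affine pieces. For each $p$ with $\psi_p(x)\le1$, let $\lambda_p$ be the largest power of two not exceeding $\eps/(\eps+\psi_p(x))$; thus $\eps/4<\lambda_p\le1$. Let $U$ consist of the vectors $\lambda_p(p-o)$ and the $d$ coordinate vectors scaled by $\eps$. Choose $u_1,\dots,u_d\in U$ with the largest absolute determinant. If $u_i=\lambda_p(p-o)$, set $\lambda_i:=\lambda_p$ and $\phi_i:=\lambda_p\psi_p$. Otherwise set $\lambda_i:=0$ and $\phi_i:=0$. Finally, put
\[
\phi_0:=\psi_o,\qquad \phi:=\phi_0+\dots+\phi_d,\qquad \Lambda:=1+\sum_{i=1}^d\lambda_i,\qquad y:=o+\frac1\Lambda\sum_{\lambda_i>0}u_i .
\]
Then $\phi\ge0$, $\phi(x)\le d\eps$, $y\in\ball$, and $\phi$ differs from $\Lambda(g-\ip y\cdot)$ by a constant. We write $\phi^x,\Lambda_x,y_x$ when the base point matters.

\begin{lemma}\label{lem:frame}
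For $x\in\frac12\ball$, $x'\in2\ball$, $v\in\R^d$ and $1\le i\le d$,
\begin{gather}
\max_j|\ip{u_j}v|\le\eps\|v\|_x\le4d^{3/2}\max_j|\ip{u_j}v|,\label{eq:f1}\\
|\phi_i(x')-\lambda_i\phi_0(x')+\ip{u_i}{x'-x}|\le3\eps,\label{eq:f2}\\
\eps\|x'-x\|_x\le4d^{3/2}(\phi(x')+3\eps),\label{eq:f3}\\
\phi(x'+v)\le2\phi(x')+(d+1)\eps\quad\text{if }v\in M(x').\label{eq:f4}
\end{gather}
\end{lemma}

\begin{proof}
The left half of~\eqref{eq:f1} holds by definition. Let $K:=\max_{u\in U}|\ip uv|$. Then $\eps|v|\le\sqrt dK$. The ratio $\eps|\ip{p-o}v|/(\eps+\psi_p(x))$ is at most $2K$ if $\psi_p(x)\le1$, and at most $2\eps|v|$ otherwise. Hence $\eps\|v\|_x\le4\sqrt dK$. By Cramer's rule, each $u\in U$ is a combination of the $u_j$ with coefficients in $[-1,1]$. This gives the right half.

Inequality~\eqref{eq:f2} follows from~\eqref{eq:psi} if $\lambda_i>0$, and from $|u_i|=\eps$ otherwise. Together, \eqref{eq:f1} and~\eqref{eq:f2} give~\eqref{eq:f3}. For~\eqref{eq:f4}, use $\phi(x'+v)+\phi(x'-v)\le2\phi(x')+\Lambda\eps$.
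\end{proof}

\begin{lemma}\label{lem:few}
Let $K\ge1$, and let $Y$ be a separated set with $\phi^x(x')\le K\eps$ for all $x,x'\in Y$. Then $|Y|\le(Kd)^{O(d)}$.
\end{lemma}

\begin{proof}
By~\eqref{eq:f3} and~\eqref{eq:f4}, there is $\Gamma=(Kd)^{O(1)}$ with $x'+M(x')\subseteq x+\Gamma M(x)$ for all $x,x'\in Y$. So the norms at the points of $Y$ agree up to a factor $2\Gamma$. In any one of them, $Y$ lies in a ball of radius $\Gamma$ and has mutual distances at least $1/(32\Gamma)$.
\end{proof}

The next proof uses Minty's map $(x,y)\mapsto x+y$~\cite{minty}, in the spirit of Dudley's approximation of convex bodies~\cite{dudley}.

\begin{theorem}\label{thm:half}
Every separated set has at most $d^{O(d)}\eps^{-d/2}$ points.
\end{theorem}

\begin{proof}
The points $x+y_x$ lie in $2\ball$, which is covered by $2^{O(d)}\eps^{-d/2}$ sets of diameter $\sqrt\eps$. If $x+y_x$ and $x'+y_{x'}$ lie in the same set, then
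\[
\frac{\phi^x(x')-\phi^x(x)}{\Lambda_x}+\frac{\phi^{x'}(x)-\phi^{x'}(x')}{\Lambda_{x'}}
=\ip{x-x'}{y_x-y_{x'}}\le\tfrac14|x+y_x-x'-y_{x'}|^2\le\eps .
\]
Hence $\phi^x(x')=O(d^2\eps)$, and Lemma~\ref{lem:few} applies to each of the sets.
\end{proof}

\section{Removing the spread}\label{sec:spread}

We return to the input $P$ and $\eps\in(0,1]$. We cut $\Omega$ into cubes on which $\dist$ is roughly constant, and into boxes for which a single label suffices. The boxes skip the scales at which nothing happens. This is a variant of the decompositions behind approximate Voronoi diagrams~\cite{hp01}.

\subsection{Leaves and boxes}

Repeated bisection of $\Omega$ defines nested grids, which we extend to $\R^d$. A grid cube $Q$ has center $c_Q$ and diameter $s_Q$. Put $\eta:=\eps/(100d)$.

The following definitions leave some slack for the algorithm. Declare $Q$ \emph{far} if $\dist(c_Q)>5s_Q$ and \emph{near} if $\dist(c_Q)\le4s_Q$; in between, either choice is allowed. For a near cube, let $P_Q$ be any set between $P\cap B(c_Q,6s_Q)$ and $P\cap B(c_Q,7s_Q)$. It contains the nearest neighbors of all points of $Q$. Let $r_Q$ be its diameter in the maximum norm. Starting with $\Omega$, we process a cube $Q$ as follows.
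\begin{enumerate}
\item If $Q$ is far, it becomes a \emph{leaf}.
\item If $Q$ is near and $r_Q>\eta s_Q$, we \emph{split} it and process its $2^d$ children.
\item Otherwise we \emph{shrink} $Q$. Pick $p\in P_Q$. If $r_Q=0$, then $Q$ becomes a \emph{box} with label $p$. If $r_Q>0$, let $s'<s_Q$ be the largest grid diameter with $\eta s'<r_Q$. Let $R$ be a block of $3^d$ grid cubes of diameter $s'$ whose middle cube contains $p$. Process the cubes of $R$ that lie in $Q$. Group the other grid cubes of diameter $s'$ in $Q$ into at most $2d$ axis-parallel \emph{boxes} with label $p$.
\end{enumerate}

Boxes satisfy~\eqref{eq:label}. This is clear if $r_Q=0$. Otherwise $r_Q\le2\eta s'$, and every point $x$ of a box has $|x-p|\ge s'/\sqrt d$. Therefore
\[
|x-p|\le\dist(x)+\sqrt d\,r_Q\le\dist(x)+2d\eta\,|x-p|.
\]

Each cube $Q'$ passed on by step~3 is near, and $P_{Q'}\supseteq P_Q$. So it is split. Consequently, every leaf and every shrunk cube other than $\Omega$ is a child of a split cube. Since $\Omega$ and all split cubes are near,
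\begin{equation}\label{eq:whitney}
\dist\le11s_Q\text{ on every processed cube }Q,\qquad \dist>3s_Q\text{ on every leaf }Q.
\end{equation}

\begin{lemma}\label{lem:charge}
Consider finitely many distinct grid cubes $Q$, each with a set $Z_Q\subseteq P\cap B(c_Q,22s_Q)$ whose mutual distances exceed $\eta s_Q$. Then $\sum_Q(|Z_Q|-1)\le2^{O(d)}n\log(2/\eps)$.
\end{lemma}

\begin{proof}
Order $P$ so that each point is farthest from its predecessors. Let $r(p)$ be the distance from $p$ to its predecessors, with $r(p)=\infty$ for the first point. Every point of $P$ is within $\eta s_Q/2$ of a point $p$ with $r(p)>\eta s_Q/2$. This maps $Z_Q$ injectively into $B(c_Q,23s_Q)$. All images except the earliest have $r(p)\le46s_Q$, and we charge those. A point $p$ is charged only by cubes with $r(p)/46\le s_Q<2r(p)/\eta$ and $|c_Q-p|\le23s_Q$. These cubes belong to $O(\log(1/\eta))$ grids. By volume, each grid contains $2^{O(d)}$ of them.
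\end{proof}

A split cube has such a set $Z_Q$ with two points. So the process terminates, and it creates $2^{O(d)}n\log(2/\eps)$ cubes and boxes.

\subsection{Pixelization}

Let $Q$ be a leaf with center $c$ and diameter $s$. Choose $A_Q\subseteq P\cap B(c,22s)$ with mutual distances above $\eta s$, such that every point of $P\cap B(c,21s)$ is within $4\eta s$ of $A_Q$. By Lemma~\ref{lem:charge} and the bound on the number of leaves,
\begin{equation}\label{eq:sites}
\sum_{\text{leaves }Q}|A_Q|\le2^{O(d)}n\log(2/\eps).
\end{equation}
Put $g_P(x):=\frac12(|x|^2-\dist(x)^2)$, and define $g_Q$ in the same way with $A_Q$ in place of $P$. Points of $B(c,5s)$ have $\dist\le16s$, so their nearest neighbors lie in $B(c,21s)$. Hence
\begin{equation}\label{eq:gq}
0\le g_P-g_Q\le64\eta s^2+8\eta^2s^2\le\eps s^2/4\qquad\text{on }B(c,5s).
\end{equation}

Substitute $x=c+4s\tilde x$. Up to an affine term, $g_Q/(88s^2)$ is then a function as in Section~\ref{sec:pixels}, with slopes $(p-c)/(22s)$ for $p\in A_Q$. We use that section with parameter $\eps/88$. In the original coordinates, the unit balls become
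\[
M_Q(x)=\{v:|v|\le4s,\ g_Q(x+v)+g_Q(x-v)-2g_Q(x)\le\eps s^2\}.
\]
Let $X_Q\subseteq Q$ be the set from Lemma~\ref{lem:net}. For each $x\in X_Q$, we create the cell $Q\cap(x+\frac14M_Q(x))$, again called a pixel. Its label is a point $o\in A_Q$ nearest to $x$. By Lemma~\ref{lem:slow}, \eqref{eq:gq} and~\eqref{eq:whitney}, every $x'$ in this cell satisfies
\[
|x'-o|^2\le\dist(x')^2+\eps s^2\le(1+\eps)\dist(x')^2.
\]
So the pixels and boxes together form a labelled cover.

\subsection{Size and computation time}

The \emph{owner} of a cell is the leaf or shrunk cube that created it. We order the cells with all pixels first, followed by the boxes in order of increasing diameter of their owners.

\begin{lemma}\label{lem:degree}
Every cell meets at most $2^{O(d)}$ later cells.
\end{lemma}

\begin{proof}
Let a cell $C$ with owner $Q$ share a point $\xi$ with a later cell $C'$ with owner $Q'$. Then $s_{Q'}\ge s_Q/2$. This follows from the ordering if $C$ is a box, and from~\eqref{eq:whitney} if $C$ is a pixel.

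We claim that $Q'$ is the smallest processed cube containing some grid cube $Q''\ni\xi$ of diameter $s_Q/2$. If $Q'$ was shrunk to a diameter $s'\ge s_Q/2$, take $Q''\subseteq C'$. Otherwise, all processed cubes strictly inside $Q'$ have diameter below $s_Q/2$, and any $Q''\subseteq Q'$ containing $\xi$ works. Only $4^d$ cubes $Q''$ meet $Q$, so there are at most $4^d$ possible owners $Q'$.

A shrunk cube owns at most $2d$ cells. It remains to consider two pixels, with centers $x\in X_Q$ and $x'\in X_{Q'}$. Here $s_Q$ and $s_{Q'}$ differ by a factor of at most $2$. Second differences of a convex function are convex in $v$ and vanish at $v=0$. By~\eqref{eq:gq}, replacing $g_Q$ with $g_P$ therefore changes the norm of $M_Q(\xi)$ by a factor of at most $2$. Doubling $s$ changes it by a factor of at most $4$. With Lemma~\ref{lem:slow}, the norms of
\[
M_Q(x),\quad M_Q(\xi),\quad M_{Q'}(\xi),\quad M_{Q'}(x')
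\]
thus agree up to absolute constants. In the first norm, the centers $x'\in X_{Q'}$ in question lie within distance $O(1)$ of $x$ and have mutual distances $\Omega(1)$. There are $2^{O(d)}$ of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}(a)]
Lemma~\ref{lem:sandwich} gives the approximation factor. By Theorem~\ref{thm:half}, the cover has $n\,d^{O(d)}\eps^{-d/2}\log(2/\eps)$ cells. By Lemma~\ref{lem:degree}, each cell is the first vertex of $2^{O(dk)}$ simplices of dimension at most $k$. The algorithm is given in Appendix~\ref{app:algo}.
\end{proof}

\section{Lowering the exponent}\label{sec:exponent}

In this section, \emph{all implied constants may depend on $d$, and only on $d$}. We work in the setting of Section~\ref{sec:pixels} and prove the following.

\begin{theorem}\label{thm:local}
If $g$ has $m$ affine pieces, every separated set has $O(m\,\eps^{-\gamma_d}\log^{O(1)}(1/\eps))$ points.
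\end{theorem}

Theorem~\ref{thm:upper}(b) follows by summing over the leaves with~\eqref{eq:sites}, because each cell is the first vertex of $O(1)$ simplices by Lemma~\ref{lem:degree}.

\subsection{A short overview of the argument}

Put $\delta:=\sqrt\eps$. Informally, suppose that $\delta^{-\mu}$ affine pieces produce $\delta^{-(d-t)}$ pixels. We will see that a typical pixel is thin in about $t$ directions or fewer. It should then be determined by about $t$ pieces, which suggests $d\le t\mu$ up to lower-order terms. This would give $t+\mu\ge2\sqrt d$, and hence $\delta^{-(d-2\sqrt d)}$ pixels per piece.

The difficulty is that a direction can be thin to a fractional degree. It then contributes only a fraction to $t$, while naming its piece costs the full $\mu$. We locate a random pixel from coarse to fine resolution and show that a piece need only be paid for at the resolutions where it matters.

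\subsection{Profiles and their volumes}

A \emph{profile} is a positive function $F=f-\ip z\cdot+c$ on $2\ball$, where $f$ is continuous and convex. We call $f$ its \emph{type} and $z$ its \emph{slope}. It has \emph{level} $s$ if $\min F=\Theta(s)$. We write $F\lesssim G$ if $F=O(G)$ pointwise, and $F\asymp G$ if also $G\lesssim F$.

For each type, fix a maximal set of profiles no two of which are everywhere within a factor $2$ of each other. Assign to every profile a member of this set within a factor $2$, called its \emph{class}. For a fixed positive continuous function $G$, the profiles $F\asymp G$ of one type have only $O(1)$ classes. Indeed, two such classes differ by an affine function of norm $\Theta(1)$ in the norm $\sup(|\cdot|/G)$, and the affine functions form a space of dimension $d+1$.

Let $V(F):=\{F\le2\min F\}$, and let $x_F$ be a minimizer. For a constant $K\ge2$, convexity puts $\{F\le K\min F\}$ inside the $K$-fold dilate of $V(F)$ about $x_F$. So these sets have comparable shapes and volumes. By John's theorem, there are a point $c_F$ and an ellipsoid $E_F$ centered at $0$ with
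\[
c_F+E_F\subseteq V(F)\subseteq c_F+dE_F.
\]
Convexity along rays from $x_F$ gives
\begin{equation}\label{eq:growth}
\min F\cdot\|x'-x_F\|_{E_F}\le2d\,F(x')\qquad\text{for all }x'\in2\ball,
\end{equation}
where $\|\cdot\|_{E_F}$ is the norm with unit ball $E_F$. With $E_F^\circ$ denoting the polar ellipsoid, define
\[
W(F):=z+\frac{\min F}{4d}E_F^\circ,\qquad\text{so that}\quad \vol V(F)\cdot\vol W(F)=\Theta\bigl((\min F)^d\bigr).
\]
Playing a primal volume against a polar one is a known device in convex approximation; see~\cite{aafm2}. We need the following form.

\begin{lemma}[Packing lemma]\label{lem:packing}
Consider profiles of one type and one level $s$, and a set $Z\subseteq\R^d$. Suppose that all their sets $V(F)$ lie in $Z$ and have volume at least $w$, or that the same holds for all their sets $W(F)$. Then they have $O(\vol(Z)/w)$ classes.
\end{lemma}

\begin{proof}
Suppose that $c_F+\frac12E_F$ and $c_G+\frac12E_G$ share a point $\xi$. The affine function $F-G$ is at most $O(s)$ on $\xi+\frac12E_F\subseteq V(F)$, and at least $-O(s)$ at $\xi$. By symmetry about $\xi$, it follows that
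\[
|F-G|\lesssim s\,(1+\|\cdot-\xi\|_{E_F})\lesssim F,
\]
where the last step is~\eqref{eq:growth}. Exchanging the roles gives $F\asymp G$.

Next, let $z'\in W(F)$. By~\eqref{eq:growth}, the function $F-\ip{z'-z}{\cdot-x_F}$ is a profile with slope $z'$ within a factor $2$ of $F$. Profiles with the same type, slope and level differ by a constant and are comparable. So $W(F)\cap W(G)\ne\emptyset$ also implies $F\asymp G$.

In either case, take a maximal subfamily whose sets $c_F+\frac12E_F$, respectively $W(F)$, are disjoint. It has $O(\vol(Z)/w)$ members, and every profile in the family is comparable to one of them.
\end{proof}

\subsection{An explicit exponent}

Let $X$ be a nonempty separated set. For $x\in X$, order $u_1,\dots,u_d$ so that each $u_i$ is, among the remaining vectors, farthest from the span of its predecessors. Call this distance $w_i$. By~\eqref{eq:f1}, we have $2\ge w_1\ge\dots\ge w_d=\Omega(\eps)$.

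In the Gram--Schmidt basis, the matrix with columns $u_i$ is $\operatorname{diag}(w_i)$ times a unit triangular matrix with entries in $[-1,1]$. The latter has a bounded inverse. By~\eqref{eq:f1}, $M(x)$ is therefore comparable to a box with sides $\eps/w_i$ in this basis. Moreover, each $u_i$ with $i>j$ is a bounded combination of $u_1,\dots,u_j$ plus a vector of length at most $w_{j+1}$. So~\eqref{eq:f2} gives, with $w_{d+1}:=0$,
\begin{equation}\label{eq:prefix}
\phi\lesssim\phi_0+\dots+\phi_j+w_{j+1}|\cdot-x|+\eps\qquad(0\le j\le d).
\end{equation}

Let $\ell:=\log_2(1/\delta)$. At the cost of a factor $(2\ell)^{O(1)}$ in $|X|$, we pass to a subset on which $\lambda_1,\dots,\lambda_d$ are constant and $w_i=\Theta(\delta^{a_i})$ for fixed numbers $0\le a_1\le\dots\le a_d\le2$. Define $\nu$ and $\mu$ by $|X|=\delta^{-\nu}$ and $m+d=\delta^{-\mu}$, and put
\[
t:=d-\nu,\qquad b_i:=(1-a_i)^+,\qquad J:=\sum_ib_i,\qquad J':=\sum_i(a_i-1)^+ .
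\]
The symbols $\preceq$ and $\approx$ denote inequality and equality up to an additive error $O(\log(2\ell)/\ell)$. Theorem~\ref{thm:local} amounts to $\nu-\mu\preceq2\gamma_d$. By Theorem~\ref{thm:half}, we may assume that $\eps$ is small.

\begin{lemma}\label{lem:ball}
For $0\le\tau\le1$, a ball of radius $r=\delta^\tau$ contains $O(\delta^{-\nu(\tau)})$ points of $X$, where
\[
\nu(\tau):=\sum_i\min\{a_i,(2-a_i-\tau)^+\}.
\]
In particular, $J+J'\preceq t$.
\end{lemma}

\begin{proof}
Put $\rho:=\sqrt{\eps r}$. For each $x\in X$ in the ball, choose
\[
\Theta\Bigl(\prod_i\max\bigl\{1,\min\{\eps/w_i,r\}/\rho\bigr\}\Bigr)
\]
points $\xi\in x+\frac14(M(x)\cap r\ball)$ at mutual distance at least $\rho$. Each pair $(x,\xi)$ gives a profile
\[
F=\phi^x+|\cdot-\xi|^2/r+\eps .
\]
These profiles have the same type and level $\eps$. By~\eqref{eq:f3} and~\eqref{eq:f4}, $V(F)$ is comparable to a box with sides $\min\{\eps/w_i,\rho\}$. So $W(F)$ is comparable to a box with sides $\max\{w_i,\rho/r\}=O(1)$. The slopes $\Lambda y_x+2\xi/r$ lie in one ball of radius $O(1)$. By Lemma~\ref{lem:packing}, there are $O(1/\prod_i\max\{w_i,\rho/r\})$ classes.

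If $(x,\xi)$ and $(x',\xi')$ give the same class, then $|\xi-\xi'|=O(\rho)$ and $\phi^x(\xi')=O(\eps)$. Lemma~\ref{lem:slow} gives $x'-\xi'\in M(\xi')$, so $\phi^x(x')=O(\eps)$ by~\eqref{eq:f4}. By Lemma~\ref{lem:few}, each class comes from $O(1)$ pairs. The number of points $x$ is thus
\[
O\Bigl(1\Big/\prod_i\max\bigl\{w_i,\min\{\eps/(rw_i),1\}\bigr\}\Bigr)=O(\delta^{-\nu(\tau)}).
\]
For the last claim, take $\tau=0$ and note that $\nu(0)=d-J-J'$.
\end{proof}

\begin{lemma}\label{lem:explicit}
We have $\nu-\mu\preceq d(d-1)/(d-1+\kappa)$.
\end{lemma}

\begin{proof}
Fix $i$, and sort $X$ into at most $\delta^{-i\mu}$ groups according to $(o,u_1,\dots,u_{i-1})$. The set $W(\phi+\eps)$ is comparable to a box with sides $w_1,\dots,w_d$, centered at $\Lambda y$. Within a group, these sets all lie in one translate of the product of a box with sides $O(\delta^{a_1}),\dots,O(\delta^{a_{i-1}})$ and a ball of radius $O(\delta^{a_i})$. Each class of profiles $\phi+\eps$ comes from $O(1)$ points, by Lemma~\ref{lem:few}. So Lemma~\ref{lem:packing} gives
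\[
\nu\preceq i\mu+\sum_{j>i}(a_j-a_i)\le i\mu+(d-1)b_i+J'.
\]
Sum over $i=1,\dots,\kappa$, using $\kappa\le d-1$ and $J+J'\preceq d-\nu$. The result is
\[
(d-1+\kappa)\nu\preceq\tbinom{\kappa+1}2\mu+d(d-1).
\]
By the choice of $\kappa$, we have $\binom{\kappa+1}2\le d-1+\kappa$.
\end{proof}

\subsection{Connecting the resolutions}

From now on, $x$ is uniformly random in $X$. Entropies and logarithms are taken to the base $1/\delta$, so $\ent(x)=\nu$.

We consider profiles $F$ that depend on $x$ but have a fixed type and a fixed level $\delta^{2\tau_F}$. In all cases below, $\vol V(F)$ lies between $\eps^{O(1)}$ and $O(1)$. Inside $\ent$ and $\info$, a profile stands for its class. Thus $\ent(F\mid Z)\approx0$ whenever $Z$ determines $F$ up to a constant factor. Let $\omega(F)$ be the expectation of $-\log\vol V(F)$. The \emph{primal} and \emph{dual deficits} of $F$ are
\[
\pi(F):=\omega(F)-\ent(F),\qquad \pi^*(F):=2d\tau_F-\omega(F)-\ent(F).
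\]
They measure how far the sets $V(F)$ and $W(F)$ are from filling space. Equivalently,
\begin{equation}\label{eq:deficits}
\omega(F)=d\tau_F+\tfrac12\bigl(\pi(F)-\pi^*(F)\bigr),\qquad
\ent(F)=d\tau_F-\tfrac12\bigl(\pi(F)+\pi^*(F)\bigr).
\end{equation}
Call $F$ \emph{narrower} than $G$ if $G/\min G\lesssim F/\min F$ for every $x\in X$.

\begin{lemma}\label{lem:monotone}
If $F$ is narrower than $G$, then $\ent(F\mid G)\preceq\omega(F)-\omega(G)$ and $\pi(G)\preceq\pi(F)$. If $F\lesssim G$ for every $x\in X$, then $\pi^*(G)\preceq\pi^*(F)$.
\end{lemma}

\begin{proof}
Condition on the class $\bar G$ of $G$, and on $\vol V(F)$ rounded to a power of two. The latter takes $O(\ell)$ values, so its entropy is $\approx0$.

In the first case, $V(F)$ lies in $\{\bar G\le O(\min\bar G)\}$, a set of volume $\Theta(\vol V(G))$. By Lemma~\ref{lem:packing}, $F$ has $O(\vol V(G)/\vol V(F))$ possible classes. Taking the expected logarithm bounds $\ent(F\mid G)$ as claimed.

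In the second case, every point of $W(F)$ is the slope of a profile within a factor $2$ of $F$, as shown in the proof of Lemma~\ref{lem:packing}. All these profiles are $O(\min\bar G)$ on $V(\bar G)$, and their differences are affine. So the sets $W(F)$ lie in one translate of $O(\min\bar G)E_{\bar G}^\circ$. Lemma~\ref{lem:packing} now gives
\[
\ent(F\mid G)\preceq2d(\tau_F-\tau_G)-\omega(F)+\omega(G).
\]
Both statements about deficits follow from $\ent(F)\le\ent(G)+\ent(F\mid G)$.
\end{proof}

Let $L$ be a positive integer depending only on $d$. Put $\theta:=\delta^{2/L}$ and
\[
T_l:=\phi+|\cdot-x|^2+\theta^l\qquad(0\le l\le L).
\]
The class of $T_l$ is our description of $x$ at the $l$-th resolution. Write
\[
\pi_l:=\pi(T_l),\qquad \Delta_l:=\pi_l-\pi_{l-1},\qquad e:=t-J,\qquad \Xi:=\sum_i\min\{b_i,1/L\}.
\]
By Lemma~\ref{lem:ball}, we have $0\le J'\preceq e$.

\begin{lemma}\label{lem:values}
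We have $0\approx\pi_0\preceq\pi_1\preceq\dots\preceq\pi_L\approx t+J$. Moreover, for all $l$,
\[
0\preceq\pi^*(T_l)\preceq e\qquad\text{and}\qquad \pi_l\preceq e+4l\,\Xi.
\]
\end{lemma}

\begin{proof}
The profile $T_l$ is both narrower and smaller than $T_{l-1}$, so both deficits increase with $l$, up to the error term. Both are $\approx0$ for $T_0\asymp1$. Lemma~\ref{lem:few} gives $\ent(T_L)\approx\nu$. Since $V(T_L)$ is comparable to $M(x)\cap\delta\ball$, we have $\omega(T_L)\approx d+J$. Hence $\pi_L\approx t+J$ and $\pi^*(T_L)\approx e$.

It remains to bound $\pi_l$. If $l>L/2$, use $t+J=e+2J$ and $J\le L\,\Xi$. Otherwise let $\tau:=2l/L\le1$. Since $T_l$ is $O(1)$-Lipschitz, the profile $F:=|\cdot-x|^2+\delta^{2\tau}$ is narrower than $T_l$. Its class confines $x$ to a ball of radius $O(\delta^\tau)$, so $\ent(F)\succeq\nu-\nu(\tau)$ by Lemma~\ref{lem:ball}. Thus
\[
\pi_l\preceq\pi(F)\preceq d\tau+\nu(\tau)-\nu .
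\]
Index $i$ contributes at most $1-b_i+\min\{\tau,2b_i\}$ to $d\tau+\nu(\tau)$. Summing gives $\pi_l\preceq e+2l\,\Xi$.
\end{proof}

For a fixed set $S\subseteq\{0,\dots,d\}$ and $1\le l\le L$, put
\[
\phi_S:=\sum_{i\in S}\phi_i,\qquad G^S_l:=\phi_S+\theta\,T_{l-1},\qquad R_l:=G_l^{\{0,\dots,d\}}.
\]
The profile $G^S_l$ has level $\theta^l$. Its type is fixed because the $\lambda_i$ are constant on $X$. Inside entropies, $\phi_S$ stands for the exact function, so $\ent(\phi_S)\le\mu|S|$. The next lemma is the key step: if $\phi_S$ says little about $x$ at the coarse resolutions, then its effect at the next resolution is cheap to describe.

\begin{lemma}[Transfer lemma]\label{lem:transfer}
For every $S$,
\begin{align}
\ent(G^S_l\mid T_{l-1})&\preceq\frac{\info(T_{l-1};\phi_S)}{l-1}+\frac{\Delta_l}2+2e+4\,\Xi&&(2\le l\le L),\label{eq:transfer}\\
\ent(T_l\mid R_l)&\preceq\frac{\Delta_l}2+e&&(1\le l\le L).\label{eq:sync}
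\end{align}
\end{lemma}

\begin{proof}
Write $G_l=G^S_l$. The profile $T_l$ is narrower than $G_l$, which is narrower than $T_{l-1}$. So $\pi_{l-1}\preceq\pi(G_l)\preceq\pi_l$. Lemmas~\ref{lem:monotone} and~\ref{lem:values}, with~\eqref{eq:deficits}, give
\begin{align}
\ent(G_l\mid T_{l-1})&\preceq\omega(G_l)-\omega(T_{l-1})\preceq\tfrac dL+\tfrac12\bigl(\Delta_l+e-\pi^*(G_l)\bigr),\label{eq:one}\\
\ent(T_l\mid G_l)&\preceq\omega(T_l)-\omega(G_l)\preceq\tfrac12\bigl(\Delta_l+\pi^*(G_l)\bigr).\label{eq:two}
\end{align}
For $j\le l$ we have $G_l\le G_j$, and therefore $\pi^*(G_j)\preceq\pi^*(G_l)$. Also, $\phi_S$ and the class of $T_{j-1}$ determine $G_j$ up to a constant factor. Adding~\eqref{eq:one} at $l$ and~\eqref{eq:two} at $j$ yields
\[
\ent(G_l\mid T_{l-1})+\ent(T_j\mid T_{j-1},\phi_S)\preceq\tfrac dL+\tfrac12(\Delta_l+\Delta_j+e).
\]
We average over $j=1,\dots,l-1$. By the chain rule and~\eqref{eq:deficits},
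\[
\sum_{j<l}\ent(T_j\mid T_{j-1},\phi_S)\succeq\ent(T_{l-1}\mid\phi_S)\succeq\frac{d(l-1)}L-\frac{\pi_{l-1}+e}2-\info(T_{l-1};\phi_S).
\]
Consequently,
\[
\ent(G_l\mid T_{l-1})\preceq\frac{\info(T_{l-1};\phi_S)+\pi_{l-1}}{l-1}+\frac{\Delta_l}2+e .
\]
The bound $\pi_{l-1}\preceq e+4(l-1)\Xi$ gives~\eqref{eq:transfer}.

For~\eqref{eq:sync}, Lemma~\ref{lem:few} gives $\ent(R_L)\approx\nu$, and~\eqref{eq:f3} gives $\omega(R_L)\succeq\sum_i(2-a_i)=d+J-J'$. Hence $\pi^*(R_l)\preceq\pi^*(R_L)\preceq e+J'\preceq2e$. Now apply~\eqref{eq:two} to $R_l$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:local}}

By Lemma~\ref{lem:explicit}, it remains to show that $\Sigma:=t+\mu$ satisfies $\Sigma\succeq2\sqrt d-120$. Since $t\succeq0$, we may assume that $\sqrt d>60$ and $\Sigma\le2\sqrt d$. Set
\[
L:=\lceil\sqrt d/15\rceil,\qquad N:=L-3\ge2.
\]

We reveal the classes of $T_1,\dots,T_N$ in $N$ steps and add up the conditional entropies of everything revealed. Call an index $i$ \emph{active} at step $l$ if $i=0$ or $a_i<(l+1)/L$. For every other index,
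\[
w_i|\cdot-x|\lesssim\sqrt{\theta^{l+1}}\,|\cdot-x|\le\theta|\cdot-x|^2+\theta^l\le\theta\,T_{l-1}.
\]
So~\eqref{eq:prefix} gives
\begin{equation}\label{eq:active}
R_l\asymp\theta\,T_{l-1}+\sum_{i\text{ active}}\phi_i .
\end{equation}

Some active indices will be marked as \emph{settled}, and the sum of their functions $\phi_i$ will be known exactly. At step $l$, let $S$ be the set of active indices not yet settled.
\begin{itemize}
\item If $\info(T_{l-1};\phi_S)\ge\mu|S|(l-1)/N$, reveal $\phi_S$ and settle $S$. This costs
\[
\ent(\phi_S\mid T_{l-1})\le\mu|S|\,(N-l+1)/N.
\]
This case always applies when $l=1$.
\item Otherwise, reveal only the class of $G^S_l$. By~\eqref{eq:transfer}, the cost is $\preceq\mu|S|/N+\Delta_l/2+2e+4\,\Xi$.
\end{itemize}
The choice depends on the distribution of $x$ and not on its value, so $S$ is a fixed set at each step. In both cases, \eqref{eq:active} shows that $R_l$ is now known up to a constant factor. By~\eqref{eq:sync}, revealing the class of $T_l$ costs a further $\Delta_l/2+e$.

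Consider the terms containing $\mu$. An index pays $\mu/N$ for each step at which it is active, and settling it pays for its remaining steps in advance. Index $0$ is active at $N$ steps. An index $i\ge1$ is active at no more than $(N+2-La_i)^+=(Lb_i-1)^+$ steps, and these numbers sum to $L(J-\Xi)$. Therefore
\[
\ent(T_N)\preceq\mu+\frac LN\,\mu\,(J-\Xi)+\pi_N+4N(e+\Xi).
\]
By Lemma~\ref{lem:values} and~\eqref{eq:deficits}, we have $\pi_N\preceq2t$ and $\ent(T_N)\succeq dN/L-t$. Since $(J-\Xi)+(e+\Xi)=t$ and both summands are $\succeq0$, we obtain
\begin{equation}\label{eq:final}
\frac{dN}L\preceq3\Sigma+t\cdot\max\Bigl\{\frac LN\,\mu,\ 4N\Bigr\}.
\end{equation}

Suppose that the maximum is $4N$. Then $t\le\Sigma\le2\sqrt d$ gives
\[
\sqrt d\preceq(8N+6)(N+3)/N\le8N+39.
\]
For small $\eps$, this contradicts $\sqrt d>15(L-1)=15N+30\ge8N+44$. So the maximum is $L\mu/N$, and~\eqref{eq:final} yields
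\[
d\,(N/L)^2\preceq3\Sigma+t\mu\le(\Sigma/2+3)^2.
\]
It follows that $\Sigma\succeq2\sqrt d\,(1-3/L)-6\ge2\sqrt d-96$. \qed

\section{A lower bound}\label{sec:lower}

Points on orthogonal circles go back to Lenz and underlie the even-dimensional construction in~\cite{ep}. We replace the circles by spheres and balance their number against their dimension.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $k:=\lceil\sqrt d\,\rceil$. Split $\R^d$ into $k$ orthogonal subspaces of dimensions $d_i\in\{\lfloor d/k\rfloor,\lceil d/k\rceil\}$. Assume that $\rho:=8k\sqrt\eps\le1$. In the unit sphere of the $i$-th subspace, choose a maximal set $P_i$ with mutual distances at least $\rho$. Its size $m_i$ is at least $2$ and is $\Theta(\eps^{-(d_i-1)/2})$. We examine the \v{C}ech filtration of $P_1\cup\dots\cup P_k$ at $\alpha:=\sqrt{1-1/k}$.

A \emph{transversal} consists of one point $p_i$ from each $P_i$. Its points are at distance $\alpha$ from their centroid. So $\cech_\alpha$ contains the join of the discrete sets $P_i$, whose space of $(k-1)$-cycles has dimension $\prod_i(m_i-1)$.

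Add one further point to a transversal, say $p_1'\in P_1$. Give weight $1/(2k)$ to each of $p_1,p_1'$ and weight $1/k$ to the other points. The squared radius of any enclosing ball is at least the variance of this distribution, which is
\[
1-\frac1{k^2}\Bigl(k-1+\Bigl|\frac{p_1+p_1'}2\Bigr|^2\Bigr)=\alpha^2+\frac{|p_1-p_1'|^2}{4k^2}\ge\alpha^2+16\eps>(1+\eps)^4\alpha^2 .
\]
Hence every transversal is a maximal simplex of $\cech_{(1+\eps)^2\alpha}$, and no nonzero $(k-1)$-cycle of the join is a boundary there. The map $H_{k-1}(\cech_\alpha)\to H_{k-1}(\cech_{(1+\eps)^2\alpha})$ thus has rank $\Omega(\eps^{-(d-k)/2})$.

The construction uses $m=O(\eps^{-(\lceil d/k\rceil-1)/2})$ points. Since $\lceil d/k\rceil-1<\sqrt d$, we have $m\le n$ for small $\eps$. Take $\lfloor n/m\rfloor$ distant copies, and add distant isolated points to reach $n$ points. The ranks add up to
\[
\Omega\bigl(n\,\eps^{-(d+1-k-\lceil d/k\rceil)/2}\bigr).
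\]
If $d\le k(k-1)$, then $k+\lceil d/k\rceil\le2k-1\le\lceil2\sqrt d\,\rceil$. Otherwise $d>(k-\frac12)^2$, and $k+\lceil d/k\rceil\le2k=\lceil2\sqrt d\,\rceil$. So the exponent of $1/\eps$ is at least $\beta_d$, and~\eqref{eq:rank} completes the proof.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The number of simplices per point needed to $(1+\eps)$-approximate a \v{C}ech filtration in $\R^d$ is $(1/\eps)^{d/2-\sqrt d+O(1)}$. We have not determined the exact exponent. For example, our bounds leave the interval $[1/2,1]$ open in $\R^4$.

The lower bound uses homology in degree $\lceil\sqrt d\,\rceil-1$, so smaller filtrations may exist if only low degrees are of interest. Also, our running time contains a larger power of $1/\eps$ than the output size. Unlike in~\cite{ckr}, this power multiplies the $n\log n$ term. It would be useful to construct the cover in time close to its size.

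\appendix

\section{Algorithm to compute the filtration}\label{app:algo}

We use the real RAM with the floor and bit operations that are customary for compressed quadtrees~\cite[Chapter~2]{hp-book}.

The input is accessed through approximate range searching~\cite{am00}. After $d^{O(1)}n\log n$ preprocessing time, this structure answers the following query in time $d^{O(d)}\log n$. Given a ball $B(c,r)$, it returns a semigroup sum over some set between $P\cap B(c,r)$ and $P\cap B(c,1.1r)$. We let the sum consist of the bounding box and one point of the set. One query decides whether a cube is near or far. A second gives $r_Q$ and a point of $P_Q$. This suffices to construct all leaves and boxes.

For a leaf with center $c$ and diameter $s$, cover $B(c,21s)$ by $(d/\eps)^{O(d)}$ balls of radius $\eta s$ that meet it, and query each of them. Thin the returned points greedily until their mutual distances exceed $\eta s$. The result is a valid set $A_Q$. The scan in Lemma~\ref{lem:net} then takes time $(d/\eps)^{O(d)}$. Each pixel is a polytope with $O(|A_Q|^2+d)$ defining inequalities, because the constraint $|x'-x|\le s$ is redundant inside $Q$.

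Store the processed cubes in a compressed quadtree with a point location structure. The smallest processed cube containing a given grid cube can then be found in logarithmic time~\cite{hp-book}. By the proof of Lemma~\ref{lem:degree}, $4^d$ such queries give the possible owners of the later neighbors of a cell. We test their cells for intersection by linear programming. We then list the $2^{O(dk)}$ candidate simplices that have the given cell as first vertex.

A candidate $\sigma$ whose cells have a common point enters the filtration at the value
\[
\min_{x\in\bigcap_{C\in\sigma}C}\ \max_{C\in\sigma}|x-p_C|.
\]
Once we fix which label is farthest, this is the distance from a point to a polytope in $\R^d$. Like linear programming, it is an LP-type problem that can be solved in time $d^{O(d)}$ times the number of constraints~\cite{cm}. The total running time is $n\,(d/\eps)^{O(d)}(\log n+2^{O(dk)})$.

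\end{document}
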